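\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{strategy}{Strategy}

\begin{document}

\title{Limits of distraction in quantum network exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quantum Magnus-Derek game of Miszczak and Sadowski, in which an
adversary distracts an agent exploring a cycle with $n$ nodes. We ask how many
nodes the adversary can keep at zero amplitude while also keeping the agent
delocalised. For position-independent gates we improve the known strategy and
prove a matching bound against arbitrary unitary gates. This determines the
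optimum up to $o(n)$ for almost all $n$, and for all squarefree $n$, where it
is given by an explicit recursion. For position-controlled gates we find the
optimum for every $n$, and we show that the two models differ by a constant
fraction of the nodes. Finally, if only the nodes detected with certainty are
counted, the agent obtains exactly $2^k$ of them, where $2^k$ is the largest
power of two dividing $n$.
\end{abstract}

\section{Introduction}

A mobile agent which inspects a network may be unable to trust its sense of
direction. The worst case of this situation is described by the Magnus-Derek
game~\cite{nedev08}, in which one player selects the lengths of the steps and
his opponent selects their directions. Miszczak and Sadowski~\cite{miszczak14}
turned this game into a quantum walk. The opponent then has two goals: to hide
as many nodes as possible, and to deny the agent a definite position.

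The main contribution of this paper is an asymptotically sharp description of
what the second goal costs in terms of the first. We show that the quantum game
is governed by a classical game with two mirror-image tokens. One Hadamard gate
lets the opponent achieve the value of this game. For almost all $n$, no sequence
of unitary gates lets him exceed it by a constant fraction of the nodes.

The rest of this section discusses earlier work and recalls the classical game.
Section~\ref{sec:model} describes the quantum model. Section~\ref{sec:strategies}
contains the strategies of both players and the proofs of their optimality.
Section~\ref{sec:final} gives a summary and the remaining questions.

\subsection{Motivation}

The classical game is well understood. Its value was found in~\cite{nedev08},
and the number of rounds was reduced in~\cite{hurkens08,nedev10,chen11}. The game
has since been extended to groups~\cite{gerbner13,asgeirsson19} and to
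graphs~\cite{devlin21,raz25}.

For the quantum game, the best results known to us are those
of~\cite{miszczak14}. Let $p_1<p_2$ denote the two smallest odd prime divisors of
$n$, when they exist. An opponent who keeps the agent delocalised can hide
$n/p_1$ nodes if $p_1>3$ and his gates may depend on the position. Without
position control he can hide
\begin{equation}\label{eq:old}
\frac{n}{p_2}-\frac{n}{p_1p_2}
\end{equation}
nodes, and a remark in~\cite{miszczak14} iterates this over further pairs of
primes.

That paper also concludes that position control is necessary for reaching the
classical value. Its argument, however, covers only strategies of a special form.
Time-dependent coins can steer a walk through a large set of
states~\cite{dalessandro07}, so a general bound must deal with an opponent who
cancels amplitudes on purpose. Providing such a bound is our main task.

\subsection{Preliminaries}

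In the classical game a token starts at $0\in\Z_n$. In each round Magnus names a
magnitude $m$, and Derek moves the token from its position $x$ to $x+m$ or to
$x-m$. Under optimal play $n/p_1$ positions stay unvisited, or none if $n$ is a
power of two~\cite{nedev08}.

We write $J=\{x\in\Z_n:2x=0\}$, so that $|J|=\gcd(2,n)$. By $T$ we denote the
largest subgroup of $\Z_n$ whose order is a power of two.

A subset $A$ of a finite cyclic group is \emph{closed} if $x+m,x-m\in A$ implies
$x\in A$. The \emph{closure} of a set is the smallest closed set containing it.
The following fact underlies the classical theory
(see~\cite{nedev08,asgeirsson19}). We include its short proof.

\begin{fact}\label{fact:closed}
The non-empty closed sets are the cosets of subgroups of odd index. If the token
is outside a closed set, Derek can keep it outside. If it is in the closure of
$U$, Magnus can force it into $U$.
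\end{fact}

\begin{proof}
A coset of odd index is closed, since doubling is injective on the quotient.
Conversely, a closed set is invariant under adding an element of order two, and
its image in the quotient by that element is closed. We may therefore assume that
the group has odd order, and by translation that the set contains $0$. The set is
then invariant under halving, hence by finiteness under doubling. So it contains
$u+v=2\cdot\frac{u+v}{2}$ whenever it contains $u$ and $v$, and it is a subgroup.

The second claim restates the definition. For the third, build the closure from
$U$ by adding one point at a time. At each added point Magnus has a move whose
two outcomes both precede that point.
\end{proof}

We also use two results on $\Z_q$ with $q$ prime.
\begin{itemize}
\item \emph{Chebotar\"ev's theorem}, in the form given by Tao~\cite{tao05}. A
non-zero complex polynomial of degree less than $q$ with at most $s$ monomials
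vanishes at no more than $s-1$ of the $q$-th roots of unity.
\item \emph{Pollard's theorem}~\cite{pollard74}. Let $A\subseteq\Z_q$, and let
$r(z)$ count the pairs $(a,a')\in A^2$ with $a+a'=z$. For every integer
$1\le\tau\le|A|$,
\begin{equation}\label{eq:pollard}
\sum_{z\in\Z_q}\min(\tau,r(z))\ge\tau\min(q,2|A|-\tau).
\end{equation}
\end{itemize}

\section{Exploration with a quantum token}\label{sec:model}

We use the model of~\cite{miszczak14}. Its basis states $\ket{m}\ket{c}\ket{x}$
record a magnitude $0\le m\le n/2$, a coin $c\in\{0,1\}$ and a position
$x\in\Z_n$. The initial state is $\ket{0}\ket{0}\ket{0}$. In round $i$ Magnus
applies a unitary gate $M_i$ to the first register. Derek, who knows $M_i$, then
applies a unitary gate $D_i$ to the coin. The round ends with the shift
\[
\ket{m}\ket{c}\ket{x}\mapsto\ket{m}\ket{c}\ket{x+(-1)^cm}.
\]
Derek has \emph{position control} if he may use a different gate at each
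position. Unless stated otherwise, he does not have it.

\begin{definition}
A position $x$ is \emph{occupied} in a state if it has positive probability. It
is \emph{reached} if it is occupied at some time, and \emph{visited} if it has
probability one at some time. It is \emph{attained} if the walk with the same
gates, tested for presence at $x$ at the start and after each round, is detected
with probability one within some finite number of rounds.
\end{definition}

Visiting and attaining are defined in this way in~\cite{miszczak14}. However, the
figures of that paper and the proofs of its Propositions~2 and~3 count reached
positions. We treat both counts: reaching in
Sections~\ref{sec:mirror}--\ref{sec:control}, and attaining in
Section~\ref{sec:attain}.

For reaching we assume, as in~\cite{miszczak14}, that Magnus uses permutation
gates. He then simply names magnitudes, and the state is a function
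$\psi:\Z_n\to\C^2$. We let him name any $m\in\Z_n$. This changes nothing, because
the shifts by $m$ and $-m$ are conjugate by the NOT gate, which can be absorbed
into the neighbouring gates of Derek.

\begin{definition}
$\Delta(n)$ is the largest number of positions which Derek can keep unreached
forever, against every sequence of magnitudes, by a strategy that allows no visit
outside $J$. The corresponding number with position control is $\Delta_c(n)$.
\end{definition}

Visits in $J$ cannot be prevented, as the walk starts at $0$ and, for even $n$,
Magnus can open with $n/2$. For a fixed strategy of Derek, the state is determined
by the past magnitudes. In upper bounds on $\Delta$ and $\Delta_c$ we may
therefore let the moves of Magnus depend on the state.

\begin{fact}\label{fact:follow}
If $x$ is occupied and Magnus names $m$, then $x+m$ or $x-m$ is occupied after the
round, even if Derek has position control.
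\end{fact}

\begin{proof}
After the gate, some amplitude at $x$ is non-zero. The shift only permutes the
basis states.
\end{proof}

Thus Magnus can follow one occupied position as if it were a classical token.

\section{Optimal quantum strategies}\label{sec:strategies}

\subsection{Mirror strategy for Derek}\label{sec:mirror}

The \emph{mirror game} on $\Z_n$ is the classical game in which the token at $x$
marks both $x$ and $-x$. Let $\mu(n)$ be the largest number of positions which
Derek can keep unmarked in it.

For $d>1$ let $P(d)$ be the largest prime power dividing $d$. We put $\nu(n)=0$
if $n$ is a power of two (including $n=1$), and otherwise
\begin{equation}\label{eq:nu}
\nu(n)=\max_{d\mid n,\ d>1\text{ odd}}
\left[\frac{n}{P(d)}-\frac nd+\nu\Big(\frac nd\Big)\right].
\end{equation}
We call $n$ \emph{graded} if $p^a<p'$ whenever $p<p'$ are odd primes with
$p^ap'\mid n$. Every number with a squarefree odd part is graded.

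\begin{proposition}\label{prop:mirror}
For every $n$ we have $\Delta(n)\ge\mu(n)\ge\nu(n)$, and $\mu(n)=\nu(n)$ if $n$
is graded. Moreover, $\mu(n)=0$ if $n$ has at most one odd prime divisor, and
$\mu(n)\le n/p_2$ otherwise.
\end{proposition}

The choice $d=p_1p_2$ in~\eqref{eq:nu} recovers~\eqref{eq:old}, and further pairs
of primes recover its iteration. Other divisors can do better. For $n=3^ap$ with
a prime $p>3^a$ we obtain $3^a-1$ in place of $2\cdot3^{a-1}$, and the ratio tends
to $3/2$. For $n=429q$ with a prime $q>13$, the divisor $d=429$ gives $32q$,
while~\eqref{eq:old} gives $26q$ and its iteration gives $26q+12$.

The idea of splitting the token once and then playing classically is taken
from~\cite{miszczak14}.

\begin{strategy}\label{str:mirror}
In the first round apply the Hadamard gate, and single out one of the two
branches. In later rounds apply the identity or NOT, so that this branch follows
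an optimal strategy of the mirror game.
\end{strategy}

\begin{proof}[Proof of Proposition~\ref{prop:mirror}]
Under Strategy~\ref{str:mirror} the state after each round is
$(\ket{c}\ket{x}+\ket{1-c}\ket{-x})/\sqrt2$, where $x$ is the token of the mirror
game. The reached positions are the marked ones, and a visit requires $x=-x$.
Hence $\Delta(n)\ge\mu(n)$.

Let $d>1$ be an odd divisor of $n$. While the magnitudes lie in
$d\Z_n\cong\Z_{n/d}$, Derek plays optimally in this subgroup. The first magnitude
outside it is not divisible by some prime power $r\mid d$, so it takes the token
out of $r\Z_n$. By Fact~\ref{fact:closed}, Derek can keep the token outside
$r\Z_n$ from then on. All of $r\Z_n\setminus d\Z_n$ stays unmarked, and so do at
least $\mu(n/d)$ positions of $d\Z_n$. If Magnus never leaves $d\Z_n$, the count
is only larger. Thus $\mu(n)\ge n/P(d)-n/d+\mu(n/d)$, and $\mu\ge\nu$ by
induction.

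For the upper bounds, take subgroups $T=K_0\subset K_1\subset\dots\subset K_L=\Z_n$
whose successive indices are primes $\ell_1\ge\dots\ge\ell_L$. In stage
$j=0,\dots,L$ Magnus plays inside $K_j$. He forces the token into the unmarked
part of $K_j$ for as long as it lies in the closure of that part. Let $U_j$ be the
unmarked part of $K_j$ at the end of the stage.

The closure of $U_j$ in $K_j$ misses the token and is invariant under
$x\mapsto-x$. A coset of odd index with this symmetry is a subgroup. Hence
$U_0=\emptyset$, and for $j\ge1$ we have $U_j\subseteq pK_j$ for some
$p\in\{\ell_1,\dots,\ell_j\}$. Let $s\le j$ be the last index with $\ell_s=p$.
Since $K_{s-1}\subseteq pK_j$ and $U_j\cap K_{s-1}\subseteq U_{s-1}$, we get
\begin{equation}\label{eq:stage}
|U_j|\le\frac{|K_j|}{p}-|K_{s-1}|+|U_{s-1}|.
\end{equation}

If $n$ is graded, then $d=\ell_s\cdots\ell_j$ satisfies $P(d)=p$ and
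$|K_{s-1}|=|K_j|/d$. So~\eqref{eq:stage} gives $|U_j|\le\nu(|K_j|)$ by induction.
For arbitrary $n$, the case $p=p_1$ forces $s=j$, and then~\eqref{eq:stage} reads
$|U_j|\le|U_{j-1}|$. In every other case $p\ge p_2$. Induction now gives
$|U_j|\le|K_j|/p_2$, or $U_j=\emptyset$ if $p_2$ does not exist.
\end{proof}

\subsection{Counterstrategy for Magnus}\label{sec:counter}

We now allow Derek arbitrary gates in every round. The following proposition and
its corollary are our main result.

\begin{proposition}\label{prop:main}
Let $n=dhq$, where $q$ is an odd prime not dividing $dh$. Let $\rho$ be the
smallest odd prime divisor of $h$, with $\rho=\infty$ if there is none. Then
\begin{equation}\label{eq:main}
\frac{\mu(d)}{d}\le\frac{\mu(n)}{n}\le\frac{\Delta(n)}{n}
\le\frac{\mu(d)}{d}+\frac1\rho+\frac{2^{10}d^7}{\sqrt q}.
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:main}
\leavevmode
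\begin{enumerate}
\item For every $\varepsilon>0$, the integers $n$ satisfying
$\mu(n)\le\Delta(n)\le\mu(n)+\varepsilon n$ have natural density one.
\item If the odd part of $n$ is squarefree and tends to infinity, then
$\Delta(n)=\nu(n)+o(n)$.
\end{enumerate}
\end{corollary}

Magnus will play the mirror game modulo $d$. He will use the residues of his
moves modulo $q$ to stop Derek from destroying either mirror image by
interference. We first show that only few residues permit cancellation on a large
scale. Put $\omega=e^{2\pi\mathrm{i}/q}$.

\begin{fact}\label{fact:resonance}
Let $V$ and $W$ be spaces of functions $\Z_q\to\C$ of dimension at most two, and
let $0<\eta\le1$ with $\eta q\ge2\cdot3^6$. Call $m\in\Z_q$ \emph{resonant} if
there are $f\in V$ and $g\in W$ such that
\begin{equation}\label{eq:resonance}
\omega^{2km}f(k)=g(k)\ne0
\end{equation}
for at least $\eta q$ values of $k$. Then fewer than $2^{14}\eta^{-7}$ residues
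are resonant.
\end{fact}

\begin{proof}
Call a tuple $(k_1,\dots,k_7)\in\Z_q^7$ \emph{free} if its $128$ subset sums
$s_I=\sum_{i\in I}k_i$ are distinct. Fix a free tuple. The $128$ expressions
\[
F_I(f,g)=\prod_{i\in I}g(k_i)\prod_{i\notin I}f(k_i),
\qquad I\subseteq\{1,\dots,7\},
\]
are homogeneous polynomials of degree $7$ on $V\oplus W$. Such polynomials form a
space of dimension at most $\binom{10}{3}=120$. Hence $\sum_Ic_IF_I=0$ for some
coefficients $c_I$, not all zero, which do not depend on $f$ and $g$.

Suppose that~\eqref{eq:resonance} holds at $k_1,\dots,k_7$ for some $f$, $g$ and
$m$. Dividing the relation by $\prod_if(k_i)$ gives
$\sum_Ic_I(\omega^{2m})^{s_I}=0$. By Chebotar\"ev's theorem, this is possible for
at most $127$ residues $m$.

On the other hand, each resonant $m$ satisfies~\eqref{eq:resonance} on at least
$(\eta q/2)^7$ free tuples. Indeed, a tuple is free once each $k_j$ avoids the
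sums $\sum_{i<j}\epsilon_ik_i$ with $\epsilon_i\in\{-1,0,1\}$, and there are at
most $3^6\le\eta q/2$ such sums. The number $R$ of resonant residues therefore
satisfies $R(\eta q/2)^7\le127q^7$.
\end{proof}

Next we show that avoiding a few residues hardly hinders classical exploration.
Let $K=d\Z_n$, a subgroup of order $hq$.

\begin{fact}\label{fact:sweep}
Let $1\le t<q$, and let $C$ be a coset of $K$ containing an occupied position.
Suppose that Magnus must name magnitudes in $K$, and that before each round he is
given at most $t$ residues modulo $q$ which he must avoid. Then in finitely many
rounds he can reduce the number of unreached positions of $C$ to at most
$\big(1/\rho+3\sqrt{t/q}\big)|K|$.
\end{fact}

\begin{proof}
Magnus follows an occupied position in $C$, using Fact~\ref{fact:follow}. Let $U$
be the unreached part of $C$. Start with $S=U$, and keep adding to $S$ any
$x\in C$ for which the magnitudes $m\in K$ with $x+m,x-m\in S$ cover more than $t$
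residues modulo $q$. At each added point Magnus has a permitted move whose two
outcomes both precede that point. So if the followed position lies in $S$, he can
reach a point of $U$. He repeats this, recomputing $U$ and $S$, until the followed
position is outside $S$. Then $U\subseteq S\ne C$, and it remains to bound $|S|$.

Partition $C$ into $h$ cosets of the subgroup of order $q$, and call them fibres.
Reduction modulo $q$ is a bijection on every coset of this subgroup. Consequently,
if the fibres of $x+m$ and $x-m$ are contained in $S$, then so is the fibre of
$x$. The fibres contained in $S$ thus form, after a translation, a proper closed
subset of a cyclic group of order $h$. By Fact~\ref{fact:closed} they contain at
most $|K|/\rho$ positions.

Identify any other fibre with $\Z_q$, and let $A$ be its intersection with $S$.
Suppose that $s=|A|$ is positive. We have $s<q$, and $r(2x)\le t$ for $x\notin A$.
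With $\tau=\lceil s/2\rceil$, inequality~\eqref{eq:pollard} gives
\[
\tau s+t(q-s)\ge\tau\min(q,2s-\tau).
\]
If the minimum is $q$, then $\tau\le t$ and so $s\le2t$. Otherwise
$(s^2-1)/4\le\tau(s-\tau)\le tq$. In both cases $s\le3\sqrt{tq}$. Summing over at
most $h$ fibres completes the proof.
\end{proof}

We call this procedure \emph{sweeping} the coset $C$. We also need a bound on the
length of the mirror game.

\begin{fact}\label{fact:length}
In the mirror game on $\Z_d$, Magnus can leave at most $\mu(d)$ positions unmarked
within $d^2$ rounds.
\end{fact}

\begin{proof}
A configuration consists of the token and the marked set. Its rank is the least
number of rounds in which Magnus can force his goal. From a configuration of
infinite rank Derek can keep the rank infinite, so the initial rank is finite by
the definition of $\mu(d)$. A play in which Magnus always lowers the rank repeats
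no configuration. Along such a play the marked set takes at most $d$ values, and
so does the token.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Derek can play the mirror game on $\Z_n$ by looking only at residues modulo $d$.
This gives the first inequality in~\eqref{eq:main}, and the second is part of
Proposition~\ref{prop:mirror}. For the third we may assume $q>2^{20}d^{14}$, since
otherwise it is trivial. Put
\[
\eta=d^{-2},\qquad t=2^{16}d^{14},
\]
so that $t<q$ and $\eta q>2^{20}$. Fix a strategy of Derek which allows no visit
outside $J$.

\medskip\noindent\emph{Admissible moves.}
For $e\in\Z_d$ and $k\in\Z_q$ define
\[
\Psi_e(k)=\sum_{x\equiv e\ (\mathrm{mod}\ d)}\omega^{kx}\psi(x)\in\C^2 .
\]
If $\Psi_e(k)\neq0$ for some $k$, then the coset $e+K$ contains an occupied
position. Consider a round with magnitude $m$ and gate $D$, and write
$D\Psi_e(k)=(\alpha_e(k),\beta_e(k))$. After the round these vectors become
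\begin{equation}\label{eq:step}
\Psi'_e(k)=\big(\omega^{km}\alpha_{e-m}(k),\ \omega^{-km}\beta_{e+m}(k)\big).
\end{equation}
A \emph{line} is a one-dimensional subspace of $\C^2$. The \emph{axes} are the
lines $L_0=\C\ket0$ and $L_1=\C\ket1$. Vectors are always counted with
multiplicity, that is, by their indices $k$.

Magnus keeps a residue $a\in\Z_d$, which is his token in the mirror game. We call
$m$ \emph{admissible} if, for every gate $D$ and every $e\in\{\pm a\pm m\}$, each
line other than the axes contains fewer than $\eta q$ non-zero vectors
$\Psi'_e(k)$.

Let $V_e$ be the span of the two coordinate functions of $\Psi_e$. It contains
$\alpha_e$ and $\beta_e$ for every $D$. By~\eqref{eq:step}, an inadmissible $m$ is
resonant for one of the four pairs $(V_{e-m},V_{e+m})$. These pairs depend on $m$
only through its residue modulo $d$. Once that residue is prescribed,
Fact~\ref{fact:resonance} shows that $m$ is admissible as soon as it avoids a set
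of at most $4\cdot2^{14}\eta^{-7}=t$ residues modulo $q$. In particular, every
residue class modulo $d$ contains an admissible magnitude.

\medskip\noindent\emph{The invariant.}
Magnus also keeps two sets $E_+,E_-\subseteq\Z_q$. They index the \emph{positive
family} $(\Psi_a(k))_{k\in E_+}$ and the \emph{negative family}
$(\Psi_{-a}(k))_{k\in E_-}$. A line is \emph{heavy} for a family if it contains at
least $\eta q$ of its members. Magnus maintains the following property.
\begin{quote}
$(*)$ All members of both families are non-zero. Each family has at most one heavy
line, and no line is heavy for both families.
\end{quote}
Applying one gate $D$ to all members preserves $(*)$.

Magnus opens with the magnitude $d$. As $\pm d\notin J$, Derek has to choose
$D\ket0=(\alpha,\beta)$ with $\alpha\beta\ne0$. After this round the vectors
$\Psi_0(k)=(\alpha\omega^{kd},\beta\omega^{-kd})$ lie on $q$ different lines.
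Hence $(*)$ holds with $a=0$ and $E_+=E_-=\Z_q$. All later moves are admissible,
and they are of two kinds.

\medskip\noindent\emph{Inner moves.}
Here $m\in K$, and $a$, $E_+$, $E_-$ stay unchanged. By~\eqref{eq:step}, each
member is multiplied by $D$ and then by an invertible diagonal matrix, so it
stays non-zero. By admissibility, a line which is heavy after the round is an
axis. A diagonal matrix moves no vector onto or off an axis, so this axis was
already heavy for the same family just after $D$ was applied. Thus $(*)$ survives
any number of inner moves.

\medskip\noindent\emph{Outer moves.}
Here the residue of $m$ modulo $d$ is prescribed. Just after $D$ is applied, at
least one of the following holds:
\begin{enumerate}
\item[(i)] $L_1$ is not heavy for the positive family, and $L_0$ is not heavy for
the negative one;
\item[(ii)] $L_0$ is not heavy for the positive family, and $L_1$ is not heavy for
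the negative one.
\end{enumerate}
Indeed, if both failed, then one family would have two heavy axes, or one axis
would be heavy for both families.

In case (i) Magnus removes from $E_+$ the indices with $\alpha_a(k)=0$, removes
from $E_-$ those with $\beta_{-a}(k)=0$, and replaces $a$ by $a+m$. Each set loses
fewer than $\eta q$ elements. By~\eqref{eq:step}, every member of the new positive
family has a non-zero first coordinate. Together with admissibility, this shows
that only $L_0$ can be heavy for it. Likewise every member of the new negative
family has a non-zero second coordinate, and only $L_1$ can be heavy for it. So
$(*)$ holds again. Case (ii) is symmetric, with $a$ replaced by $a-m$.

An outer move therefore acts on $a$ as a round of the mirror game on $\Z_d$, with
the case (i) or (ii) playing the role of Derek's answer. This allows the
coset-by-coset play known from the classical game on groups~\cite{asgeirsson19}.

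\begin{strategy}\label{str:magnus}
Magnus opens with the magnitude $d$ and then performs the following steps.
\begin{description}
\item[Step 1:] Sweep $a+K$ and then $-a+K$, using inner moves.
\item[Step 2:] Stop if at most $\mu(d)$ cosets of $K$ have not been swept.
\item[Step 3:] Make an outer move whose residue modulo $d$ is given by the
strategy of Fact~\ref{fact:length}, and return to Step~1.
\end{description}
\end{strategy}

There are at most $d^2$ outer moves, and each removes fewer than $q/d^2$ elements
from each of $E_+$ and $E_-$. These sets thus remain non-empty. By $(*)$, both
$a+K$ and $-a+K$ always contain occupied positions, so Fact~\ref{fact:sweep}
applies to every sweep. When Magnus stops, the number of unreached positions is at
most
\[
\mu(d)|K|+d|K|\Big(\frac1\rho+3\sqrt{t/q}\Big).
\]
Since $d|K|=n$ and $3\sqrt t<2^{10}d^7$, this proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
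Fix $\varepsilon\in(0,1)$ and $y>2/\varepsilon$. Let $d$ be the largest divisor of
$n$ composed of odd primes below $y$. Given $d_0$, choose $q_0>y$ with
$2^{10}d_0^7/\sqrt{q_0}<\varepsilon/2$. Suppose that $d\le d_0$ and that some prime
$q>q_0$ divides $n$ exactly once. Then $\rho\ge y$, and~\eqref{eq:main} gives
$0\le\Delta(n)-\mu(n)\le\varepsilon n$.

The reciprocals of the numbers composed of primes below $y$ have a finite sum.
Hence the upper density of the integers with $d>d_0$ tends to zero as $d_0$ grows.
The integers with no suitable $q$ have density zero, because the product of
$1-1/q+1/q^2$ over the primes $q>q_0$ is zero. This proves the first claim.

If the odd part of $n$ is squarefree, then $d$ is bounded in terms of $y$, and the
largest prime factor of $n$ tends to infinity with the odd part. As
$\mu(n)=\nu(n)$ in this case, the second claim follows.
\end{proof}

For example, let $q\to\infty$ through the primes. For $n=15q$ we get
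$\Delta(n)/n\to2/15$, so~\eqref{eq:old} is asymptotically sharp. For $n=429q$ the
limit is $\nu(429)/429=32/429$, whereas~\eqref{eq:old} gives $26/429$.

\subsection{Strategies with position control}\label{sec:control}

To compare the two models we need $\Delta_c(n)$ for all $n$. The case $p_1>3$ below
is Proposition~3 of~\cite{miszczak14}. The case $p_1=3$ was excluded there, and in
it the classical value is not achievable.

\begin{proposition}\label{prop:control}
If $n$ is a power of two, then $\Delta_c(n)=0$. Otherwise
\[
\Delta_c(n)=\begin{cases}
n/p_1&\text{if }p_1>3,\\
n/3-|J|&\text{if }p_1=3.
\end{cases}
\]
\end{proposition}

\begin{proof}
By Facts~\ref{fact:closed} and~\ref{fact:follow}, from any state Magnus can play
until the unreached set is empty or lies in a coset of odd index $j>1$. This gives
the upper bound unless $p_1=3$.

If $p_1=3$, he first names $1$ for odd $n$, or the three magnitudes $n/2,1,n/2$ for
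even $n$. Derek must split the token when $1$ is named. Afterwards each coset of
$3\Z_n$ contains $|J|$ reached positions, which settles the case $j=3$. If $j>3$,
then $n\ge|J|\operatorname{lcm}(3,j)$ implies $n/j\le n/3-|J|$.

For the lower bound, Derek applies the identity while the magnitudes lie in $J$.
At the first $m\notin J$ he applies the Hadamard gate, which creates two branches
at different positions. If $p_1>3$ or $3\mid m$, some coset $F$ of $p_1\Z_n$ is
still entirely unreached. Otherwise he takes $F=3\Z_n$, whose reached positions
lie in $J$. In both cases the two branches are outside $F$.

Position control lets him steer the branches separately. He moves them in the same
direction whenever this keeps both outside $F$. If that is impossible, their
positions can be labelled $x,x'$ so that $x+m\in F$ and $x'-m\in F$. He then moves
them to $x-m$ and $x'+m$, which are outside $F$ because $F$ is closed. These
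positions differ, since otherwise $p_1\mid4m$ and so $x\in F$. Hence $F$ is never
entered again, and no further visit occurs.
\end{proof}

Combining this with Proposition~\ref{prop:mirror} and Corollary~\ref{cor:main}, we
obtain, for every $\varepsilon>0$ and almost all $n$,
\[
\Delta_c(n)-\Delta(n)\ge\Big(\frac1{p_1}-\frac1{p_2}-\varepsilon\Big)n .
\]
The gap is extreme for $n=3q$ with a prime $q>3$. There $\Delta_c(n)=n/3-1$,
whereas~\eqref{eq:main} with $d=3$ and $h=1$ gives $\Delta(n)=O(\sqrt n)$.

\subsection{Non-adaptive strategy against attaining}\label{sec:attain}

We finally count attained positions, and we now allow Magnus arbitrary unitary
gates. It turns out that Derek needs neither position control nor any knowledge of
the moves of Magnus.

\begin{strategy}\label{str:random}
In each round apply an independent Haar-random gate from $SU(2)$.
\end{strategy}

\begin{proposition}\label{prop:attain}
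Let Magnus choose each unitary gate as a function of the earlier rounds. Under
Strategy~\ref{str:random}, almost surely no position outside $T$ is attained and no
position outside $J$ is visited. Conversely, Magnus can attain all of $T$ and visit
all of $J$ against every strategy, even one with position control.
\end{proposition}

\begin{proof}
The converse is the argument of~\cite[Proposition~1]{miszczak14}, applied to $T$.
By~\cite[Lemma~2]{nedev08} there is a sequence of magnitudes, starting with $n/2$
for even $n$, which takes the classical token through all of $T$ for every choice
of directions. Expand the undetected part of the measured walk as a sum over these
choices. For $x\in T$, every term is removed by one of the tests at $x$.

Now let $x\notin T$. We claim that almost surely the undetected part of the state
always has a non-zero amplitude outside $x+T$. This is true initially. Suppose it
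is true before a round. After the gate of Magnus there is a non-zero coin vector
$v$ at some magnitude $m$ and some position $x'\notin x+T$. Almost surely both
coordinates of $D_iv$ are non-zero, so both $x'+m$ and $x'-m$ receive non-zero
amplitudes. One of them is outside the closed set $x+T$ and is unaffected by the
test. Hence $x$ is not attained.

It remains to consider visits. Let $\psi_i(x)$ be the component of the state at
position $x$ after round $i$. With $\zeta=e^{2\pi\mathrm{i}/n}$, put
\[
w_i=\sum_x\psi_i(x),\qquad z_i^\pm=\sum_x\zeta^{\pm x}\psi_i(x).
\]
Let $R_m=\operatorname{diag}(\zeta^m,\zeta^{-m})$ and
$R=\sum_m\ket m\bra m\otimes R_m$. Then
\[
w_i=(M_i\otimes D_i)w_{i-1},\qquad
z^\pm_i=R^{\pm1}(M_i\otimes D_i)z^\pm_{i-1}.
\]
Thus $w_i$ is a non-zero product vector with the coin factor
$u_i=D_i\cdots D_1\ket0$. A visit to $x$ after round $i$ implies
$z_i^\pm=\zeta^{\pm x}w_i$.

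In round $i$ write $(M_i\otimes I)z^+_{i-1}=\sum_m\ket m\otimes v_m$. Let $i_0$ be
the first round, if any, in which $v_m\ne0$ for some $m\notin J$. Since
$R_m=R_m^{-1}$ for $m\in J$, we have $z_i^+=z_i^-$ before round $i_0$. A visit
during this period requires $\zeta^{2x}=1$, that is, $x\in J$.

We show by induction that, almost surely, $z_i^+$ is not of the form
$\xi\otimes u_i$ for any $i\ge i_0$. This excludes all later visits. The function
$D\mapsto\det(R_mDv_m,\,Du_{i-1})$ is real-analytic on the connected group $SU(2)$.
It therefore suffices to find one $m$ and one $D$ for which it is non-zero.

Suppose first that some $v_m$ is not a multiple of $u_{i-1}$. By the induction
hypothesis this is the case for $i>i_0$. Then any $D$ with $Du_{i-1}=\ket0$ works.
Otherwise $i=i_0$, and $v_m=\lambda u_{i-1}$ with $\lambda\ne0$ for some
$m\notin J$. If $Du_{i-1}=(\alpha,\beta)$, the determinant equals
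$\lambda\alpha\beta(\zeta^m-\zeta^{-m})$, which is non-zero whenever
$\alpha\beta\ne0$.
\end{proof}

So if the counts $n-(n/p_2-n/(p_1p_2))$ and $n-n/p_1$ of~\cite{miszczak14} are read
with the formal definition of attaining, both are replaced by the exact value
$|T|$. For odd $n$ only the starting position is attained.

\section{Final remarks}\label{sec:final}

We have determined the number of attained positions in the quantum Magnus-Derek
game for every $n$, and also the number of reached positions under position
control. Without position control, we have improved the strategy
of~\cite{miszczak14} and shown that the mirror strategy is optimal up to $o(n)$ for
almost all $n$ and for all squarefree $n$. For these network sizes, interference
after the first round gains Derek only $o(n)$ nodes, while position control gains
him at least $n/p_1-n/p_2-o(n)$.

Two questions remain open. We do not know whether $\Delta(n)=\mu(n)$ holds exactly.
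Our counterstrategy needs a large prime factor, and it gives no information for
sizes such as $n=3^a$. Also, although $\mu(n)$ is the value of a finite classical
game for every $n$, we have an explicit formula for it only when $n$ is graded.

\begin{thebibliography}{99}

\bibitem{asgeirsson19}
D.T. \'Asgeirsson and P.~Devlin.
Palindromes in finite groups and the Explorer-Director game.
arXiv:1904.00467, 2019.

\bibitem{chen11}
L.-J. Chen, J.-J. Lin, M.-Z. Shieh, and S.-C. Tsai.
More on the Magnus-Derek game.
{\em Theor. Comput. Sci.}, 412:339--344, 2011.

\bibitem{dalessandro07}
D.~D'Alessandro, G.~Parlangeli, and F.~Albertini.
Non-stationary quantum walks on the cycle.
arXiv:0708.0184, 2007.

\bibitem{devlin21}
P.~Devlin, E.~Meger, A.~Raz, and Polymath REU Participants.
The Explorer-Director game on graphs.
arXiv:2104.09451, 2021.

\bibitem{gerbner13}
D.~Gerbner.
The Magnus-Derek game in groups.
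{\em Discrete Math. Theor. Comput. Sci.}, 15:119--126, 2013.

\bibitem{hurkens08}
C.A.J. Hurkens, R.A. Pendavingh, and G.J. Woeginger.
The Magnus-Derek game revisited.
{\em Inform. Process. Lett.}, 109:38--40, 2008.

\bibitem{miszczak14}
J.A. Miszczak and P.~Sadowski.
Quantum network exploration with a faulty sense of direction.
{\em Quantum Inf. Comput.}, 14:1238--1250, 2014. arXiv:1308.5923.

\bibitem{nedev10}
Z.~Nedev.
An $O(n)$-round strategy for the Magnus-Derek game.
{\em Algorithms}, 3:244--254, 2010.

\bibitem{nedev08}
Z.~Nedev and S.~Muthukrishnan.
The Magnus-Derek game.
{\em Theor. Comput. Sci.}, 393:124--132, 2008.

\bibitem{pollard74}
J.M. Pollard.
A generalisation of the theorem of Cauchy and Davenport.
{\em J. London Math. Soc. (2)}, 8:460--462, 1974.

\bibitem{raz25}
A.~Raz and P.~Yang.
A path variant of the Explorer Director game on graphs.
arXiv:2501.05364, 2025.

\bibitem{tao05}
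T.~Tao.
An uncertainty principle for cyclic groups of prime order.
{\em Math. Res. Lett.}, 12:121--127, 2005. arXiv:math/0308286.

\end{thebibliography}
\end{document}
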